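\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[An elementary proof of gradient bounds for fractional SDEs]{An elementary proof of the gradient bounds for equations driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the gradient bounds of Baudoin and Ouyang for elliptic equations driven by a fractional Brownian motion with Hurst parameter $H>1/2$. The only integration by parts takes place in $\R^n$. No Malliavin calculus and no moment estimate for the flow are needed.
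\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $B$ be a fractional Brownian motion in $\R^n$ with Hurst parameter $H\in(\frac12,1)$, and consider the equation
\begin{equation}\label{sde}
X_t^x=x+\sum_{i=1}^n\int_0^tV_i(X_s^x)\,dB_s^i ,
\end{equation}
where the vector fields $V_i$ are of class $C_b^\infty$ and span $\R^n$ at each point. Write $P_tf(x)=\E\big(f(X_t^x)\big)$. The main theorem of Baudoin and Ouyang \cite[Theorem 4.2]{BO} states that, for $p>1$,
\[
|V_{i_1}\cdots V_{i_k}P_tf(x)|\le \frac{C(x)}{t^{kH}}\,\big(P_t|f|^p(x)\big)^{1/p},\qquad 0<t\le1 .
\]
The purpose of this note is to prove it by elementary means, for all $k$, all $p>1$ and all bounded Borel $f$ (Theorem \ref{th:main}).

The proof in \cite{BO} integrates by parts on the path space. It requires moments of the Malliavin derivatives of the flow at every order, based on \cite{HN}, and estimates for Skorokhod integrals. Above all it requires negative moments of the Malliavin determinant with their exact order in small time, for which it refers to \cite{BH,HN,NS}. Baudoin, Ouyang and Zhang \cite{BOZ} carried this scheme over to $H>1/4$ and to Kusuoka's UFG condition, using Norris type lemmas and small ball estimates; we do not treat these extensions. Bismut type formulas for the first derivative are given by Hairer and Ohashi \cite{HO}, with a cutoff, and by Fan \cite{Fan} for additive noise.

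We proceed as follows. Add to the noise a path which goes linearly from $0$ to a vector $z$ during $[0,r]$ and then stays constant. If the noise is small on $[0,r]$, the equation is almost additive there, so a variation of $x$ has the same effect on $X_r^x$ as a suitable variation of $z$ (Lemma \ref{lem:A}). It then has the same effect at all later times, because the later increments of the noise are untouched. Up to a factor of order $r^H$, the vector $z$ is a standard Gaussian coordinate of $B$ (Lemma \ref{lem:split}). Each derivative in $x$ can therefore be removed by an integration by parts in $\R^n$, at the cost of a factor $r^{-H}$. To make the noise small on $[0,r]$, we take $r$ of order $t/j$ when $B$ has size about $j$, and we sum over $j$. Nothing has to be estimated after time $r$, and the only matrix to be inverted is a small perturbation of $(V_1(x),\dots,V_n(x))$.

Each of these devices has a history. Trading a variation of the starting point for a variation of the noise is Bismut's idea \cite{Bi}, and Thalmaier \cite{Th} localized it, for diffusions, by completing the trade before an exit time. Cutoffs are used for fractional equations in \cite{HO} and \cite{DGLL}, and the Garsia--Rodemich--Rumsey functional is a classical way to make them smooth, see \cite{FN}. Freezing all but finitely many Gaussian coordinates is the stratification method of \cite{DLS}. What we add is the combination of fixed piecewise linear directions with a time $r$ adapted to the size of the noise, which yields derivatives of every order at the rate $t^{-kH}$.

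The last section, independent of the main argument, contains a short proof of the global gradient bound of \cite{BO}.

\section{Differential equations driven by fractional Brownian motions}

The components of $B$ are independent, continuous, centered Gaussian processes with covariance $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. Let $V$ be the matrix with columns $V_1,\dots,V_n$. We work under the assumption of \cite{BO}.

\begin{hypothesis}\label{H1}
The map $V$ is of class $C_b^\infty$, that is, smooth and bounded together with each of its derivatives. The matrix $V(x)$ is invertible for every $x\in\R^n$.
\end{hypothesis}

Fix an integer $m\ge1$ such that $\gamma=H-\frac1m>\frac12$. Let $\cC$ be the Banach space of $\gamma$-H\"older paths $w:[0,1]\to\R^n$, with the norm
\[
\|w\|=|w_0|+\sup_{s\ne s'}\frac{|w_s-w_{s'}|}{|s-s'|^\gamma}.
\]
The same norm is used for scalar and matrix valued paths. We need two basic facts of Young's theory (see \cite{Yo,FV} or \cite[Section 4]{CL}). First, $(u,w)\mapsto\int_0^\cdot u\,dw$ is a continuous bilinear map for this norm. Second, for $w\in\cC$ and any initial time and point, the equation $dX=V(X)\,dw$ has a unique $\gamma$-H\"older solution, which depends continuously on the initial point and on $w$. We denote by $X_t(y,w)$ the solution starting from $y$ at time $0$, so that $X_t^y=X_t(y,B)$ in \eqref{sde}. By uniqueness,
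\begin{equation}\label{scaling}
X_r(y,w)=X_1(y,S_rw),\qquad\text{where } (S_rw)_s=w_{rs},\quad 0<r\le1 .
\end{equation}

The size of a path will be measured by
\[
N(w)=\int_0^1\!\!\int_0^1\left(\frac{|w_s-w_{s'}|}{|s-s'|^H}\right)^{2m}ds\,ds' .
\]
Jensen's inequality gives $\E(N(B)^q)\le\E(|B_1|^{2mq})<\infty$ for all $q\ge1$. We quote the following classical inequality.

\begin{lemma}[Garsia--Rodemich--Rumsey \cite{GRR}]\label{lem:GRR}
There is a constant $K=K(H,m)$ such that $\|w\|\le K N(w)^{1/(2m)}$ for every continuous path $w$ with $w_0=0$.
\end{lemma}

Next we single out $n$ Gaussian coordinates of $B$. We use the known duality between the Hurst parameters $H$ and $1-H$ (see \cite{DO}). Since $P_t$ depends only on the law of $B$, we are free to choose the probability space.

\begin{lemma}\label{lem:split}
There are a constant $c\in(0,1]$ and a realization of $B$ such that, for every $r\in(0,1]$,
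\[
B=B^{(r)}+h_rZ_r,\qquad h_r(s)=c\,r^{H-1}\min(s,r),
\]
where $Z_r$ is a standard Gaussian vector in $\R^n$, independent of the process $B^{(r)}$.
\end{lemma}

\begin{proof}
It is enough to treat one component. Take independent Brownian motions $W,W'$ and set, for $\alpha\in(0,1)$,
\[
\xi_s^\alpha=\int_0^\infty\lambda^{-\alpha-\frac12}\big(\sin(\lambda s)\,dW_\lambda+(1-\cos(\lambda s))\,dW'_\lambda\big).
\]
For $0<\theta<2$ let $\kappa_\theta=\int_0^\infty(1-\cos\lambda)\lambda^{-1-\theta}d\lambda\in(0,\infty)$. With $\theta=\alpha+\beta$,
\begin{align*}
\E(\xi_s^\alpha\xi_r^\beta)&=\int_0^\infty\frac{1-\cos(\lambda s)-\cos(\lambda r)+\cos(\lambda(s-r))}{\lambda^{1+\theta}}\,d\lambda\\
&=\kappa_\theta\big(s^\theta+r^\theta-|s-r|^\theta\big).
\end{align*}
Hence a continuous version $B$ of $\xi^H/\sqrt{2\kappa_{2H}}$ is a fractional Brownian motion, and $Z_r=r^{H-1}\xi_r^{1-H}/\sqrt{2\kappa_{2-2H}}$ is standard Gaussian. The case $\theta=1$ gives $\E(B_sZ_r)=h_r(s)$, with $c=\E(B_1Z_1)\in(0,1]$. Thus $B-h_rZ_r$ and $Z_r$ are jointly Gaussian and uncorrelated, and so they are independent.
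\end{proof}

Observe that $h_r$ is constant on $[r,1]$ and that
\begin{equation}\label{holder-h}
|h_r(s)-h_r(s')|\le r^{H-1}\min(|s-s'|,r)\le|s-s'|^H .
\end{equation}

\section{Integration by parts in finite dimension}

In this section $x\in\R^n$ and $k\ge1$ are fixed. For $z\in\R^n$, we write $\ell z$ for the linear path $s\mapsto sz$. The first lemma is deterministic and concerns only drivers close to $0$. The smoothness it asserts is well known; we recall its proof by the implicit function theorem, as in \cite{CL}.

\begin{lemma}\label{lem:A}
There is $\varepsilon>0$ such that, on the set $\{|y-x|<\varepsilon,\ \|w\|<\varepsilon\}$, the map $(y,w)\mapsto X_1(y,w)$ is smooth in the Fr\'echet sense, the matrix
\[
M(y,w)=\partial_z\big|_{z=0}X_1(y,w+\ell z)
\]
is invertible, and $A=M^{-1}\partial_yX_1$ is bounded together with its derivatives of order at most $k$.
\end{lemma}

\begin{proof}
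For $\phi\in C_b^\infty(\R^n)$ we have $\|\phi(u)\|\le C_\phi(1+\|u\|)$, and the pointwise product of paths is continuous for $\|\cdot\|$. Taylor's formula with integral remainder therefore gives
\[
\|\phi(u+v)-\phi(u)-\nabla\phi(u)\cdot v\|\le C_\phi(1+\|u\|+\|v\|)\|v\|^2,\qquad u,v\in\cC .
\]
So $u\mapsto\phi(u)$ is differentiable, its derivative being the multiplication by $\nabla\phi(u)$. By induction it is smooth. Consequently
\[
\Theta(y,w,u)=u-y-\int_0^\cdot V(u)\,dw
\]
is a smooth map from $\R^n\times\cC\times\cC$ to $\cC$. At $y=x$, $w=0$, $u\equiv x$ it vanishes and $\partial_u\Theta$ is the identity. By the implicit function theorem, the solution $X(y,w)$ is smooth near $(x,0)$.

The path $X(x,\ell z)$ solves $\dot X=V(X)z$, so $M(x,0)=V(x)$, which is invertible. Hence $A$ is defined and smooth near $(x,0)$. Its derivatives of order $0,\dots,k$ are continuous at $(x,0)$, and thus bounded on a neighborhood of this point.
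\end{proof}

The second lemma is ordinary calculus. Let $\mu$ be the standard Gaussian measure on $\R^n$.

\begin{lemma}\label{lem:ibp}
Let $U\subset\R^n$ be an open ball and $O\subset\R^n$ an open set. Let $Y(y,z)\in\R^n$ and $a(y,z)\in\R^{n\times n}$ be smooth on $U\times O$, with $\partial_yY=(\partial_zY)a$. Let $g$ be a bounded Borel function. For a smooth function $G$ on $U\times O$ which vanishes when $z$ lies outside some compact subset of $O$, put
\begin{align*}
Q_G(y)&=\int_Og(Y(y,z))\,G(y,z)\,\mu(dz),\\
T_iG&=\partial_{y_i}G+\sum_{l=1}^n(z_l-\partial_{z_l})(a_{li}G).
\end{align*}
Then $Q_G$ is smooth on $U$ and $\partial_{y_i}Q_G=Q_{T_iG}$.
\end{lemma}

\begin{proof}
If $g$ is smooth, then $\partial_{y_i}(g\circ Y)=\sum_la_{li}\,\partial_{z_l}(g\circ Y)$, and the formula follows from an integration by parts in $z$. Thus, for $y$ and $y+v$ in $U$,
\[
Q_G(y+v)-Q_G(y)=\sum_{i=1}^nv_i\int_0^1Q_{T_iG}(y+\theta v)\,d\theta .
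\]
Both sides are integrals of $g$ against finite signed measures, so this identity extends to bounded Borel $g$. Since $Q_{T_iG}$ is locally bounded, it shows that $Q_G$ is continuous. The same applies with $T_iG$ in place of $G$, and the identity now shows that $Q_G$ is $C^1$ with the stated derivatives. It remains to iterate.
\end{proof}

We can now prove the formula from which the gradient bounds follow. From here on, $U$ is the open ball with center $x$ and radius $\varepsilon$.

\begin{theorem}\label{th:ibp}
For $t\in(0,1]$, $y\in U$ and multi-indices $|\nu|\le k$, there are random variables $\Phi_\nu(t,y)$ such that, for every bounded Borel $f$, the function $P_tf$ is $C^k$ on $U$ and
\[
\partial^\nu P_tf(y)=\E\big(\Phi_\nu(t,y)f(X_t^y)\big).
\]
For $1\le q<\infty$ we have $\|\Phi_\nu(t,y)\|_{L^q}\le C_q\,t^{-|\nu|H}$, with $C_q$ independent of $t$ and $y$.
\end{theorem}

\begin{proof}
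\emph{Step 1: choice of the time $r$.} Take a smooth $\psi\ge0$ with compact support in $(-2,0)$ and $\sum_{j\in\mathbb Z}\psi(\cdot-j)=1$. Then
\begin{equation}\label{partition}
P_tf(y)=\sum_{j\ge1}\E\big(\psi(N(B)-j)\,f(X_t^y)\big).
\end{equation}
Fix $\delta\in(0,1)$ with $K\delta^\gamma<\varepsilon$. To treat the $j$-th term we set $r=r_j=\delta t/j$. For a path $w$ starting at $0$, Lemma \ref{lem:GRR} and $\gamma>\frac1{2m}$ give
\begin{equation}\label{small}
N(w)\le j\quad\Longrightarrow\quad\|S_rw\|\le r^\gamma\|w\|\le K\delta^\gamma j^{\frac1{2m}-\gamma}<\varepsilon .
\end{equation}

\emph{Step 2: conditioning.} We condition on $B^{(r)}=b$. Almost surely $b_0=0$ and, by \eqref{holder-h}, $N(b)<\infty$. By Lemma \ref{lem:split} the noise becomes $w^z=b+h_rz$, where $z$ has law $\mu$. Note that
\begin{equation}\label{affine}
S_rw^z=S_rb+c\,r^H\ell z .
\end{equation}
We apply Lemma \ref{lem:ibp} with
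\begin{align*}
O&=\{z:\|S_rw^z\|<\varepsilon\},& Y(y,z)&=X_r(y,w^z),\\
G(z)&=\psi(N(w^z)-j),& a(y,z)&=c^{-1}r^{-H}A(y,S_rw^z).
\end{align*}
Let us check its assumptions. By \eqref{scaling}, \eqref{affine} and Lemma \ref{lem:A}, the maps $Y$ and $a$ are smooth on $U\times O$, with $\partial_zY=c\,r^HM$ and $\partial_yY=MA=(\partial_zY)a$. The function $G$ is smooth because $N(w^z)$ is a polynomial in $z$. It vanishes outside the closed set $\{z:N(w^z)\le j\}$. By \eqref{small} this set lies in $O$, which is bounded, so it is compact.

On $[r,t]$ the path $w^z$ has the same increments as $b$. Hence
\[
f(X_t(y,w^z))=g(Y(y,z)),
\]
where $g$ is the composition of $f$ with the flow driven by $b$ from time $r$ to time $t$. This is a bounded Borel function which does not depend on $(y,z)$. The $j$-th term of \eqref{partition} is therefore the expectation over $b$ of $Q_G(y)$, and Lemma \ref{lem:ibp} gives
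\begin{equation}\label{conditional}
\partial^\nu Q_G(y)=\int_{\R^n}f(X_t(y,w^z))\,T^\nu G(y,z)\,\mu(dz).
\end{equation}
Here $T^\nu G=T_1^{\nu_1}\cdots T_n^{\nu_n}G$, extended by zero for $z\notin O$.

\emph{Step 3: size of the weight.} The constants $C$ below do not depend on $t,j,b,y,z$. By Lemma \ref{lem:A} and \eqref{affine}, the derivatives of $a$ of order $0,\dots,k$ are bounded by $Cr^{-H}$. By \eqref{holder-h}, the integrand defining $N(w^z)$ has the form $|\rho+\eta z|^{2m}$ with $\rho\in\R^n$ and $\eta\in[-1,1]$. So all the derivatives of $N(w^z)$ in $z$ are bounded by $C(1+N(w^z))$, and the derivatives of $G$ of order $0,\dots,k$ are bounded by $Cj^k$.

Each term in the expansion of $T^\nu G$ is a product of one such derivative of $G$, at most $|\nu|$ such derivatives of entries of $a$, and at most $|\nu|$ coordinates of $z$. Since $1\le r^{-H}\le Cj\,t^{-H}$, we get
\begin{equation}\label{weight}
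|T^\nu G(y,z)|\le C\,t^{-|\nu|H}j^{2k}(1+|z|)^k\,\mathbf 1_{\{N(w^z)>j-2\}} .
\end{equation}

\emph{Step 4: summation.} Let $\Phi_{\nu,j}(t,y)$ be the value of $T^\nu G(y,z)$ at $b=B^{(r_j)}$ and $z=Z_{r_j}$, for which $w^z=B$. By \eqref{weight} and the Cauchy--Schwarz inequality,
\[
\sum_{j\ge1}\Big\|\sup_{y\in U}|\Phi_{\nu,j}(t,y)|\Big\|_{L^q}\le C_q\,t^{-|\nu|H}\sum_{j\ge1}j^{2k}\,\PP\big(N(B)>j-2\big)^{\frac1{2q}} .
\]
The last series converges because $N(B)$ has moments of all orders. By dominated convergence we may thus differentiate \eqref{partition} up to $k$ times under the sum and under the expectation over $b$, and the derivatives are continuous. In view of \eqref{conditional}, the theorem holds with $\Phi_\nu=\sum_{j\ge1}\Phi_{\nu,j}$.
\end{proof}

\section{The gradient bounds}

We now deduce the theorem of Baudoin and Ouyang.

\begin{theorem}\label{th:main}
Assume Hypothesis \ref{H1}. For every bounded Borel $f$ and $t\in(0,1]$, the function $P_tf$ is smooth. For $p>1$, $k\ge1$ and $x\in\R^n$, there is a constant $C$, independent of $f$ and $t$, such that
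\[
|V_{i_1}\cdots V_{i_k}P_tf(x)|\le\frac{C}{t^{kH}}\,\big(P_t|f|^p(x)\big)^{1/p}
\]
for all $i_1,\dots,i_k\in\{1,\dots,n\}$. In particular, the left hand side is at most $Ct^{-kH}\|f\|_\infty$.
\end{theorem}

\begin{proof}
Smoothness follows from Theorem \ref{th:ibp}, in which $x$ and $k$ are arbitrary. The same theorem with $q=p/(p-1)$ and H\"older's inequality give, for $|\nu|\le k$,
\[
|\partial^\nu P_tf(x)|\le C_q\,t^{-kH}\big(P_t|f|^p(x)\big)^{1/p}.
\]
Since $V_{i_1}\cdots V_{i_k}$ is a differential operator of order $k$ with bounded coefficients, the result follows.
\end{proof}

\begin{remark}
The proof of the bound at $x$ uses the invertibility of $V$ at that single point, and the constant is uniform on the ball $U$. In particular we need neither uniform ellipticity nor the bounds, used in \cite{BO}, on the coordinates of the brackets $[V_i,V_j]$ in the frame $V$.
\end{remark}

As in \cite{BO}, a reverse Poincar\'e inequality follows.

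\begin{corollary}
In the setting of Theorem \ref{th:main},
\[
|V_{i_1}\cdots V_{i_k}P_tf(x)|^2\le\frac{C}{t^{2kH}}\,\big(P_t(f^2)(x)-(P_tf(x))^2\big).
\]
\end{corollary}

\begin{proof}
Subtract the constant $P_tf(x)$ from $f$ and take $p=2$.
\end{proof}

\section{The global gradient bound}

For completeness we also prove \cite[Theorem 5.5]{BO}. The idea, which is that the Jacobian is orthogonal in the frame $V$, belongs to \cite{BO}. We only replace the approximation of the noise used there by the product rule. Put $\Gamma(f)=\sum_i(V_if)^2=|V^T\nabla f|^2$, and define smooth functions $\omega_{ij}^l$ by $[V_i,V_j]=\sum_l\omega_{ij}^lV_l$.

\begin{hypothesis}\label{H2}
For all $i,j,l$ we have $\omega_{ij}^l=-\omega_{il}^j$.
\end{hypothesis}

\begin{theorem}
Under Hypotheses \ref{H1} and \ref{H2}, for $f\in C_b^\infty(\R^n)$ and $t\in[0,1]$,
\[
\sqrt{\Gamma(P_tf)}\le P_t\big(\sqrt{\Gamma(f)}\big)\quad\text{on }\R^n .
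\]
\end{theorem}

\begin{proof}
The map $x\mapsto X_t^x$ is pathwise $C^1$, and its Jacobian solves $dJ_t=\sum_i\partial V_i(X_t^x)J_t\,dB_t^i$ with $J_0=I$ (see \cite[Section 4]{CL}). Let $\alpha_t=V(X_t^x)^{-1}J_tV(x)$. Young integrals obey the usual rules of calculus, so
\[
d\alpha_t=-\sum_{i=1}^n\Omega_i(X_t^x)\,\alpha_t\,dB_t^i,\qquad\alpha_0=I,\qquad(\Omega_i)_{lj}=\omega_{ij}^l .
\]
The matrices $\Omega_i$ are skew-symmetric. Hence $d(\alpha_t^T\alpha_t)=0$ and $\alpha_t$ is orthogonal. It follows that the vector
\[
V(x)^T\nabla_x\big(f(X_t^x)\big)=\alpha_t^T\,(V^T\nabla f)(X_t^x)
\]
has length $\sqrt{\Gamma(f)}(X_t^x)$. In particular $\nabla_x(f(X_t^x))$ is bounded by a deterministic constant, locally in $x$, and we may differentiate under the expectation. The mean of the above vector is thus $V(x)^T\nabla P_tf(x)$, and the length of the mean is at most the mean of the length.
\end{proof}

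\end{document}
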